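\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of the Grudsky--Rybkin theorem]
{A short proof of the Grudsky--Rybkin uniqueness theorem
in long-range inverse scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grudsky and Rybkin proved, under five hypotheses, that the classical
scattering data determine a long-range potential on the line. Their proof
rests on the spectral theory of Hankel operators. We replace it by a
half-page argument: if two potentials have the same data, then a cross product
of their Jost solutions is an $H^1$ function with imaginary boundary values,
and so is constant. We also prove the two properties of the transmission
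coefficient that the argument uses. Only the first of the five hypotheses
turns out to be needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $q$ be real and locally integrable on $\R$, write $W(f,g)=fg'-f'g$, and
consider
\begin{equation}\label{ode}
-\psi''+q\psi=k^2\psi .
\end{equation}
We work with Jost solutions $\psi_\pm(x,k)$, and use only the following parts
of their definition. For $k$ in the upper half-plane $\C^+$, the function
$\psi_\pm(\cdot,k)$ is a nonzero solution of \eqref{ode} that is square
integrable near $\pm\infty$. For a.e.\ real $k$, the boundary value
$\psi_\pm(\cdot,k)$ is a solution of \eqref{ode} with
\begin{equation}\label{jost}
\psi_\pm-e^{\pm ikx}\to0,\qquad (\psi_\pm-e^{\pm ikx})'\to0
\qquad(x\to\pm\infty).
\end{equation}

For such real $k\neq0$ we have $W(\overline{\psi_\pm},\psi_\pm)=\pm2ik$. Hence
both $\{\psi_+,\overline{\psi_+}\}$ and $\{\psi_-,\psi_+\}$ are bases of
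solutions. The transmission and reflection coefficients are defined by
\begin{equation}\label{scat}
T\psi_-=\overline{\psi_+}+R\psi_+,
\qquad\text{so that}\qquad T=\frac{2ik}{W(\psi_-,\psi_+)} .
\end{equation}
The solutions \eqref{jost} are not square integrable at $\pm\infty$. So
$L=-d^2/dx^2+q$ is in the limit point case at both ends and is self-adjoint.
Let $-\kappa_n^2$, with $\kappa_n>0$, be its negative eigenvalues, and let
$c_n=\|\psi_+(\cdot,i\kappa_n)\|_{L^2}^{-1}$. The \emph{scattering data} are
$S_q=\{R,(\kappa_n,c_n)\}$.

Hypothesis 1.1 of Grudsky and Rybkin \cite{GR} consists of five conditions.
\begin{enumerate}
\item[(H1)] The Jost solutions exist, and
$y_\pm(x,k):=e^{\mp ikx}\psi_\pm(x,k)$ satisfies
$y_\pm(x,\cdot)-1\in H^2(\C^+)$ for every $x$.
\item[(H2)] $R$ is piecewise continuous, with jumps at points $\pm\omega_j$.
\item[(H3)] $\sup_j\frac12|R(\pm\omega_j+0)-R(\pm\omega_j-0)|<1$.
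\item[(H4)] $R\in L^2$.
\item[(H5)] The discrete spectrum of $L$ is finite.
\end{enumerate}
Their main theorem \cite[Theorem 1.2]{GR} says that under (H1)--(H5) the data
$S_q$ determine $q$. It is contained in the following result.

\begin{theorem}\label{main}
If $q$ and $\wt q$ satisfy {\rm(H1)} and {\rm(H5)}, and $S_q=S_{\wt q}$, then
$q=\wt q$ a.e.
\end{theorem}

A short supplement (Section \ref{inf}) removes (H5) as well.

\subsection{Previous work}
When $(1+|x|)q\in L^1$, uniqueness is part of the theory of Faddeev,
Marchenko and Deift--Trubowitz \cite{F,M,DT}. It can fail already for
$q=O(x^{-2})$ \cite{ADM}. Volberg and Yuditskii \cite{VY} studied uniqueness
for Jacobi matrices of Szeg\H{o} class by means of Hankel operators. Two
special classes of integrable potentials, the reflectionless ones and those
supported on a half-line, are treated in \cite{HMM} and \cite{Ry}.

The only proof of the Grudsky--Rybkin theorem that I know is the original one.
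It begins by quoting as well known the formula
\begin{equation}\label{prod}
T(k)=\prod_n\frac{k+i\kappa_n}{k-i\kappa_n}\,
\exp\Big(\frac1{2\pi i}\int_\R\frac{\log(1-|R(t)|^2)}{t-k}\,dt\Big).
\end{equation}
It then converts \eqref{scat} into a Marchenko equation with a Hankel
operator $\mathbb H$, and inverts $I+\mathbb H$. The inversion uses Power's
theorem on the essential spectrum of Hankel operators with discontinuous
symbols, together with two positivity arguments.

\subsection{What is new}
The proof in Section \ref{proof} has no Hankel operator, no integral equation
and no positivity argument. It uses no property of $R$ other than
\eqref{scat}, so (H2)--(H4) disappear. It does not use \eqref{prod} either: we
never need to know that $R$ and the eigenvalues determine $T$, or that $T\to1$
at infinity.

We need only a residue formula and a bound on $T$ (Lemma \ref{lem}). The first
is classical, and the second is immediate from \eqref{prod}. A reader who
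grants these facts needs only Section \ref{proof}. Since the classical
references assume short-range decay, Section \ref{lemproof} proves both facts
from our hypotheses. Nothing from \cite{GR} is used. Our argument proves
uniqueness, which is what the theorem asserts. It does not give the
reconstruction formula that \cite{GR} obtains along the way.

The function $F$ below is the determinant used by Grunert and Teschl
\cite[Section 3]{GT} for the Riemann--Hilbert problem of a short-range
potential. There everything is continuous up to $\R$, and Liouville's theorem
applies. Bennewitz \cite{B} uses a similar cross product to prove the
Borg--Marchenko theorem, and other function-theoretic uniqueness proofs appear
in \cite{DT,BB}. The observation here is that (H1) puts this determinant in
$H^1$, so that spectral singularities need no analysis at all. The truncation
of the potential in Section \ref{lemproof} is a standard device; see for
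example \cite{DK,Ry}.

\subsection{Tools}
Identify $\C^+$ with the unit disc by $z=(k-i)/(k+i)$, and let $\cH^p$ be the
Hardy space of the disc. We use two textbook facts \cite{D}.
\begin{itemize}
\item $\cH^2$ contains $H^2(\C^+)$ and the constants. So (H1) gives
$y_\pm(x,\cdot)\in\cH^2$, and a product of two such functions is in $\cH^1$.
\item A function in $\cH^1$ is the Poisson integral of its boundary values.
\end{itemize}
Since \eqref{jost} determines $\psi_\pm$, we have
\begin{equation}\label{sym}
\psi_\pm(x,-\bar k)=\overline{\psi_\pm(x,k)}
\end{equation}
for a.e.\ real $k$. By the two facts, this also holds in $\C^+$.

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{lemma}\label{lem}
Assume {\rm(H1)}. Then $T=2ik/W(\psi_-,\psi_+)$ is meromorphic in $\C^+$, and
its boundary values are the transmission coefficient. Moreover:
\begin{enumerate}
\item[(a)] For each $x$, the function $T\psi_-(x,\cdot)$ is analytic in $\C^+$
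except for at most simple poles at the points $i\kappa_n$. Its residue at
$i\kappa_n$ is $ic_n^2\,\psi_+(x,i\kappa_n)$.
\item[(b)] If {\rm(H5)} holds, then $BT$ is bounded in $\C^+$ for some finite
Blaschke product $B$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
A tilde marks the objects belonging to $\wt q$. Fix $x$ and put
\[
F(k)=T\psi_-\wt\psi_+-\wt T\wt\psi_-\psi_+
    =T\,y_-\wt y_+-\wt T\,\wt y_-y_+ .
\]

\emph{Step 1: $F$ is analytic in $\C^+$.} The two potentials have the same
$\kappa_n$ and $c_n$. By (a), the residue of $F$ at $i\kappa_n$ is
$ic_n^2(\psi_+\wt\psi_+-\wt\psi_+\psi_+)=0$.

\emph{Step 2: $F\in\cH^1$.} The products $y_-\wt y_+$ and $\wt y_-y_+$ are in
$\cH^1$. By (b), $T$ and $\wt T$ are bounded near the circle $|z|=1$. So the
means of $|F|$ over $|z|=r$ stay bounded as $r\to1$.

\emph{Step 3: $F=0$.} On the real line, insert \eqref{scat} into $F$. The
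terms containing $R=\wt R$ cancel, leaving
\[
F=\overline{\psi_+}\,\wt\psi_+-\psi_+\overline{\wt\psi_+}.
\]
This is purely imaginary. By the Poisson formula $\operatorname{Re}F=0$ in
$\C^+$, so $F$ is constant. By \eqref{sym} the same expression is odd in $k$,
so the constant is $0$.

\emph{Step 4: $q=\wt q$.} Now fix $k\in\C^+\setminus i\R$ and let $x$ vary.
The zeros of $\psi_+\wt\psi_+$ are isolated. On any interval free of them,
$F=0$ reads
\[
T\,\frac{\psi_-}{\psi_+}=\wt T\,\frac{\wt\psi_-}{\wt\psi_+}.
\]
Differentiate in $x$. Since $T\,W(\psi_-,\psi_+)=2ik$, we get
$2ik/\psi_+^2=2ik/\wt\psi_+^{\,2}$. Thus $\wt\psi_+=\pm\psi_+$ on the
interval, and \eqref{ode} gives $q=\wt q$ a.e.\ there.
\end{proof}

\section{Proof of Lemma \ref{lem}}\label{lemproof}

Put $w=W(\psi_-,\psi_+)$. Let $s(x,k)$ solve \eqref{ode} with $s(0,k)=0$ and
$s'(0,k)=1$. It is entire in $k$, and by the usual Volterra estimate
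$E(k):=2ik\,e^{ik}s(1,k)$ is bounded in $\C^+$. Comparing Cauchy data at $x=0$
gives
\[
w(k)\,s(x,k)=\psi_-(0,k)\psi_+(x,k)-\psi_+(0,k)\psi_-(x,k).
\]
Taking $x>0$ small shows that $w$ is analytic in $\C^+$. Taking $x=1$ gives
\begin{equation}\label{quot}
T=E/D,\qquad
D:=e^{ik}s(1,k)\,w=e^{2ik}y_-(0,k)y_+(1,k)-y_+(0,k)y_-(1,k).
\end{equation}
By (H1), $D\in\cH^1$ and $D(i\kappa)\to-1$ as $\kappa\to\infty$. In particular
$D\not\equiv0$. Formula \eqref{quot} holds both in $\C^+$ and a.e.\ on $\R$,
which proves the first assertion.

\subsection*{Proof of (a)}
For $k\in\C^+$, we have $w(k)=0$ exactly when $k^2$ is an eigenvalue, that is,
when $k=i\kappa_n$. So the $\kappa_n$ are isolated and bounded, and we list
them in decreasing order. The resolvent $(L-k^2)^{-1}$ has the kernel
\cite[Chapter 9]{T}
\[
G(x,x')=\frac{i}{2k}\,T(k)\psi_-(x,k)\psi_+(x',k),\qquad x\le x'.
\]
This is analytic away from the points $i\kappa_n$. Hence the negative spectrum
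of $L$ consists only of the eigenvalues $-\kappa_n^2$. Each is simple, with
normalized eigenfunction $c_n\psi_+(\cdot,i\kappa_n)$, which is real by
\eqref{sym}. By the spectral theorem,
\[
G(x,x')=-\frac{c_n^2\,\psi_+(x,i\kappa_n)\psi_+(x',i\kappa_n)}
{k^2+\kappa_n^2}+O(1)\qquad(k\to i\kappa_n).
\]
Choose $x'\ge x$ with $\psi_+(x',i\kappa_n)\ne0$ and compare the two formulas.
\qed

\subsection*{Proof of (b)}
For $b=1,2,\dots$ let $q_b=q\,\mathbf 1_{[-b,b]}$. Let $T_b$ be its
transmission coefficient and $-\kappa_{b,1}^2<-\kappa_{b,2}^2<\cdots$ its
negative eigenvalues. Continue the lists $(\kappa_j)$ and $(\kappa_{b,j})$ by
zeros when they end.

Since $q_b$ is integrable and compactly supported, the following facts are
elementary \cite[Section 2]{DT}. The function $T_b$ is meromorphic in $\C$,
satisfies $|T_b|\le1$ on $\R$, and tends to $1$ at infinity in
$\overline{\C^+}$. Its poles in $\C^+$ are simple and lie at the points
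$i\kappa_{b,j}$. The maximum principle therefore gives
\begin{equation}\label{max}
|B_bT_b|\le1\ \text{ in }\overline{\C^+},\qquad\text{where}\quad
B_b(k)=\prod_j\frac{k-i\kappa_{b,j}}{k+i\kappa_{b,j}} .
\end{equation}
We pass to the limit in this inequality.

\emph{The limit of $T_b$.} Fix a real $k\ne0$ at which \eqref{jost} holds. Let
$u^b_\pm$ be the solution of \eqref{ode} that has the Cauchy data of
$e^{\pm ikx}$ at $x=\pm b$. Then $T_b=2ik/W(u_-^b,u_+^b)$. Evaluating at $x=b$
and using \eqref{jost}, we see that the Wronskians of $u^b_+-\psi_+$ with
$\psi_+$ and with $\overline{\psi_+}$ tend to $0$. So $u_+^b\to\psi_+$ in the
two-dimensional space of solutions. Likewise $u^b_-\to\psi_-$. Hence
$T_b\to T$ a.e.\ on $\R$.

\emph{The limit of $B_b$.} We claim that
\begin{equation}\label{inter}
\kappa_{b,j+2}\le\kappa_j\qquad(j\ge1).
\end{equation}
Suppose that $\kappa:=\kappa_{b,j+2}>0$. Every $f$ in the span of the first
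$j+2$ eigenfunctions for $q_b$ satisfies
\[
\int_\R\big(|f'|^2+(q_b+\kappa^2)|f|^2\big)\,dx\le0 .
\]
Those with $f(b)=f(-b)=0$ form a space of dimension at least $j$. Outside
$[-b,b]$ the integrand is $|f'|^2+\kappa^2|f|^2$. So on this space the map
$f\mapsto f\mathbf 1_{[-b,b]}$ is injective and preserves the inequality, in
which $q_b$ may then be replaced by $q$. The min-max principle for $L$ gives
\eqref{inter}.

Under (H5), $L$ has a finite number $N$ of negative eigenvalues. By
\eqref{inter}, $B_b$ has at most $N+2$ nontrivial factors. Pass to a
subsequence along which each $\kappa_{b,j}$ converges in $[0,\infty]$. Then
$B_b$ converges on $\R\setminus\{0\}$ to a finite Blaschke product $B$. (The
limits $0$ and $\infty$ contribute the constant factors $1$ and $-1$.)

\emph{Conclusion.} We have $B_bT_b\to BT$ a.e.\ on $\R$. By \eqref{max} and
dominated convergence in the Poisson formula, $B_bT_b$ converges in $\C^+$ to
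a bounded analytic function $h$ with boundary values $BT$. By \eqref{quot},
the $\cH^1$ function $hD-BE$ vanishes a.e.\ on $\R$, and hence identically. So
$BT=h$ in $\C^+$.
\qed

\medskip
This completes the proof of Theorem \ref{main}, and with it the proof of the
Grudsky--Rybkin theorem.

\section{Supplement: infinitely many bound states}\label{inf}

\begin{theorem}
If $q$ and $\wt q$ satisfy {\rm(H1)} and $S_q=S_{\wt q}$, then $q=\wt q$ a.e.
\end{theorem}

\begin{proof}
Condition (H5) was used only to obtain the limit $B$ and, through the
finiteness of $B$, in Step 2.

The $i\kappa_n$ form a bounded set of zeros of the nonzero function
$D\in\cH^1$. The Blaschke condition \cite[Chapter 2]{D} therefore gives
$\sum\kappa_n<\infty$. Choose a diagonal subsequence along which every
$\kappa_{b,j}$ converges in $[0,\infty]$. For real $k\ne0$, the $j$th factor
of $B_b$ differs from $1$ by at most $2\kappa_{b,j}/|k|$. By \eqref{inter} and
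dominated convergence, $B_b$ converges on $\R\setminus\{0\}$ to a Blaschke
product $B$, now possibly infinite. As before, $BT$ is bounded in $\C^+$, and
so is the corresponding function $\wt B\wt T$.

It follows that $B\wt BF\in\cH^1$. By F.~Riesz's factorization theorem
\cite[Chapter 2]{D}, the quotient of an $\cH^1$ function by a Blaschke product
is in $\cH^1$ whenever it is analytic. Since $F$ is analytic by Step 1, we get
$F\in\cH^1$. Steps 3 and 4 are unchanged.
\end{proof}

\end{document}
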